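\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\cont}{\mathrm{Cont}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}

\title{Minkowski content of all subsets and exact Hausdorff measure for the scaling limit of three-dimensional loop-erased random walk}
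\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\KK$ be the scaling limit of three-dimensional loop-erased random walk, $\beta$ its dimension and $\mu$ its limiting occupation measure. Hern\'andez-Torres, Li and Shiraishi showed that $\mu$ agrees with Minkowski content, up to a constant, on dyadic boxes away from the origin and the boundary. We prove that almost surely every subset of $\KK$ has a Minkowski content, proportional to the $\mu$-measure of its closure. We also prove that $\mu$ is a deterministic multiple of the Hausdorff measure on $\KK$ with gauge $r^\beta(\log\log(1/r))^{1-\beta/3}$, and we find the exact exponent of the upper tail of the total length.
\end{abstract}

\tableofcontents

\section{Introduction}\label{se:intro}

A random fractal curve obtained as a limit of lattice paths inherits a clock from the counting of steps. A basic problem is to read this clock from the trace alone. For Brownian motion in three or more dimensions, Ciesielski and Taylor \cite{CT} showed that it is the Hausdorff measure with gauge $r^2\log\log(1/r)$.

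For Schramm--Loewner evolution (SLE) of dimension $d\in(1,2)$, two answers are now known. Lawler and Rezaei \cite{LR} identified the natural parametrization with Minkowski content. Recently, a preprint of OpenAI \cite{OAI} showed that the gauge $r^d(\log\log(1/r))^{1-d/2}$ gives positive and finite Hausdorff measure to segments of the trace, and Zhan \cite{Zhan} proved that this measure is a constant multiple of the natural one.

Loop-erased random walk (LERW), introduced by Lawler \cite{Law}, also has a scaling limit in three dimensions. This was proved by Kozma \cite{Kozma}. The limit is a simple curve \cite{SS} whose Hausdorff dimension is the growth exponent $\beta\in(1,5/3]$, see \cite{Growth,Hausdorff}. (Cai \cite{Cai} has since shown $\beta\ge3/2$, which we will not need.) Li and Shiraishi \cite{Escape,Natural} established convergence in natural parametrization. Hern\'andez-Torres, Li and Shiraishi \cite{HLS} then proved that the time spent in a dyadic box, away from the origin and the boundary, is a constant multiple of the Minkowski content of the trace in that box.

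In this work we extend their identity to every subset of the curve. Minkowski content cannot distinguish a set from its closure, so even then it is not a measure. We therefore go further and identify the occupation measure, on all Borel sets, with an exact Hausdorff measure. To our knowledge no exact gauge was previously known for this curve.

\subsection{Main results}

Let $\DD$ be the open unit ball of $\R^3$. Throughout, $m$ is a power of two. Let $\gamma=\gamma_m$ be the loop-erasure of simple random walk on $\Z^3$, started at $0$ and stopped on leaving $\Delta_m=m\DD\cap\Z^3$. Put $\eta_m(t)=m^{-1}\gamma_m(m^\beta t)$, with linear interpolation. By \cite{Natural}, $\eta_m$ converges in law to a simple curve $\eta:[0,\tau]\to\overline\DD$. Let $\KK$ be its trace, and let $\mu$, the \textbf{limiting occupation measure}, be the image of Lebesgue measure under $\eta$.

Write $B(F,r)$ for the closed $r$-neighborhood of a set $F$. Its Minkowski content is
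\[
\cont_\beta(F)=\lim_{r\to0}r^{\beta-3}\Vol\big(B(F,r)\big),
\]
when the limit exists. Let $\mathcal D^o$ be the family of dyadic cubes $Q\subset\DD$ whose distance from $\{0\}\cup\partial\DD$ is at least their side length. The main theorem of \cite{HLS} (Theorem 1.1 there) gives a constant $c_0>0$ such that
\begin{equation}\label{eq:HLS}
\cont_\beta(\KK\cap Q)=c_0\,\mu(Q)\quad\text{a.s., for each }Q\in\mathcal D^o.
\end{equation}
(The normalization of $\mu$ in \cite{HLS} differs from ours by a constant, which we absorb into $c_0$.) Our first result removes every restriction on the set.

\begin{theorem}\label{thm:mink}
Almost surely, simultaneously for all subsets $F\subset\KK$, the content $\cont_\beta(F)$ exists and
\[
\cont_\beta(F)=c_0\,\mu(\overline F).
\]
\end{theorem}

Next, let $\HH^h$ be the Hausdorff measure whose gauge is given, for small $r$, by
\begin{equation}\label{eq:h}
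h(r)=r^\beta\Big(\log\log\frac1r\Big)^{1-\beta/3}.
\end{equation}
The following is our principal result.

\begin{theorem}\label{thm:haus}
There is a deterministic constant $c_1\in(0,\infty)$ such that almost surely, simultaneously for all Borel sets $F\subset\R^3$,
\[
\HH^h(\KK\cap F)=c_1\,\mu(F).
\]
\end{theorem}

In particular, the ordinary $\beta$-dimensional Hausdorff measure of $\KK$ is zero. Applied to arcs, the two theorems recover the clock directly, endpoints included.

\begin{cor}
Almost surely, for all $0\le s\le t\le\tau$,
\[
t-s=c_0^{-1}\cont_\beta\big(\eta[s,t]\big)=c_1^{-1}\HH^h\big(\eta[s,t]\big).
\]
\end{cor}

The power of the iterated logarithm in \eqref{eq:h} is the reciprocal of the following tail exponent.

\begin{theorem}\label{thm:tail}
There are $c,C\in(0,\infty)$ such that for all large $u$,
\[
\exp\big(-Cu^{3/(3-\beta)}\big)\le\PP(\tau>u)\le\exp\big(-cu^{3/(3-\beta)}\big).
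\]
\end{theorem}

\begin{rem}
1) Theorem \ref{thm:mink} uses \eqref{eq:HLS} as an input. Theorems \ref{thm:haus} and \ref{thm:tail} do not. We do not compute $c_0$ or $c_1$.

\smallskip\noindent
2) Theorem \ref{thm:haus} is the three-dimensional counterpart of the combined results of \cite{OAI} and \cite{Zhan}, and \eqref{eq:h} is the gauge that the planar formula suggests.

\smallskip\noindent
3) An exponential upper tail for the length was proved in \cite{Growth}. Cai, Li, Shiraishi and Xia \cite{CLSX} obtained exponential moments of every order for normalized box counts. Both works use a moment method, which is different from our approach.
\end{rem}

\subsection{Proof overview}

For upper bounds we place $\gamma$ inside the uniform spanning tree (UST) of $\Z^3$. The time that $\gamma$ spends in a cube is at most the number of vertices of the cube with two long arms in the tree. This number is a local increasing function of the tree, and so is the indicator that the tree crosses a cube unusually fast. By negative association, sums of such quantities obey the same exponential bounds as independent sums. Since the cubes visited by a curve form a connected set, a union bound over lattice animals transfers these bounds to the curve. This gives Theorem \ref{thm:mink}, and shows that the upper $h$-density of $\mu$ is bounded.

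For lower bounds we resample $\gamma$ between its first and last visits to a cube of side $r$. At a cost $e^{-CN^3}$ in probability, we can insert $N^3$ independent copies of a standard piece of diameter about $r/N$. They carry mass of order $N^{3-\beta}r^\beta$. Around a given point, at most one scale can be the first to carry so much mass. Comparing $n$ scales, with $N^3$ a small multiple of $\log n$, we deduce that the points of zero $h$-density form an $\HH^h$-null set.

The law of the standard piece does not depend on the rest of the curve. Because of this, the same argument applies when the points of the curve are colored according to their density. It then gives a zero--one law, which makes the density a deterministic constant.

\subsection{Organization of this work}

Section \ref{se:facts} fixes notation and states the known results that we use. Section \ref{se:upper} contains the estimates that come from the UST. Section \ref{se:resample} constructs the resampling, and Section \ref{se:lower} derives the lower density estimate from it. The three theorems are proved in Section \ref{se:proof}.

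The letters $c,C$ denote positive universal constants whose values may vary. Numbered constants are fixed, and dependence on a set $V$ is shown by a subscript.

\section{Notation and known facts}\label{se:facts}

\subsection{General notation}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm. For a lattice path, $|\lambda|$ is its number of steps, and $\oplus$ denotes concatenation. A dyadic cube of side $r\in\{2^{-j}:j\ge0\}$ is a set $Q=rv+(0,r]^3$ with $v\in\Z^3$. For $t>1$, $tQ$ is the closed concentric cube of side $tr$. We write $Q^{(m)}$ for the set of $z\in\Z^3$ with $z/m\in Q$, and similarly for other sets.

Curves $\xi_i:[0,t_i]\to\R^3$ are compared in the metric
\[
|t_1-t_2|+\sup_{0\le s\le1}|\xi_1(st_1)-\xi_2(st_2)|.
\]
An \emph{arc} of a curve is its restriction to a closed interval, with time shifted to start at $0$. The occupation measure of $\xi$ is denoted by $\mu_\xi$, so that $\mu=\mu_\eta$.

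\subsection{Hausdorff measure and densities}

Recall that $\HH^h(F)$ is the limit, as $\varepsilon\to0$, of the infimum of $\sum_ih(\diam U_i)$ over countable covers of $F$ by sets of diameter at most $\varepsilon$. For a finite Borel measure $\nu$, put
\[
D_\nu(x)=\lim_{r\to0}\ \sup\Big\{\frac{\nu(U)}{h(\diam U)}:\ U\ni x\text{ compact},\ 0<\diam U<r\Big\}.
\]
One may equivalently use finite unions of rational open balls, so $D_\nu(x)$ is jointly Borel in $(\nu,x)$. Clearly
\begin{equation}\label{eq:balls}
D_\nu(x)\le\limsup_{r\to0}\frac{\nu(B(x,r))}{h(r)}\le2^\beta D_\nu(x).
\end{equation}
We need the classical density theorem (see \cite{RT} and \cite[Section 2.10]{Fed}) with its sharp constant, and recall the proof.

\begin{lemma}\label{lem:density}
Let $\nu$ have no atoms, let $F$ be Borel and let $0<t<\infty$.
\begin{enumerate}
\item[(a)] If $D_\nu<t$ on $F$, then $\nu(F)\le t\,\HH^h(F)$.
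\item[(b)] If $D_\nu>t$ on $F$, then $t\,\HH^h(F)\le\nu(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F_k$ be the set of $x\in F$ such that $\nu(U)\le t\,h(\diam U)$ for all compact $U\ni x$ of diameter less than $1/k$. Summing over covers, the outer $\nu$-measure of $F_k$ is at most $t\,\HH^h(F)$. The sets $F_k$ increase to $F$.

(b) Fix an open $O\supset F$ and a small $\varepsilon$. Consider the compact sets $U\subset O$ with $0<\diam U<\varepsilon$ and $\nu(U)>t\,h(\diam U)$. Choose disjoint such sets $U_1,U_2,\dots$ successively, each with at least half the supremum of the diameters still available. Then $\sum_ih(\diam U_i)\le\nu(O)/t$. So either the procedure stops or the diameters tend to zero, and for every $n$,
\[
F\subset\bigcup_{i\le n}U_i\cup\bigcup_{i>n}B(U_i,2\diam U_i).
\]
Since $h(5r)\le Ch(r)$, the contribution of the second union vanishes as $n\to\infty$. Let $\varepsilon\to0$ and take the infimum over $O$.
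\end{proof}

\subsection{Path weights and loop measure}

Give a nearest-neighbor path $\pi$ the weight $6^{-|\pi|}$. Let $A\subset\Z^3$ be finite and let $a\ne b$. A path from $a$ to $b$ is said to be \emph{in $A$} if it lies in $A$ at all times other than the first and the last. Let $Z_A(a,b)$ be the total weight of these paths. For $a,b\in A$ this is the Green's function $G_A(a,b)$, which is at most $C/|a-b|$.

The loop measure gives mass $6^{-n}/n$ to each rooted loop of $n\ge2$ steps. Let $\Phi_\lambda(A)$ be the exponential of the mass of the loops that are contained in $A$ and meet $\lambda$. By \cite[Proposition 9.5.1]{LL}, the paths from $a$ to $b$ in $A$ with a given loop-erasure $\lambda$ have total weight $6^{-|\lambda|}\Phi_\lambda(A)$. Hence
\begin{equation}\label{eq:loop}
Z_A(a,b)=\sum_\lambda6^{-|\lambda|}\Phi_\lambda(A),
\end{equation}
where $\lambda$ runs over self-avoiding paths from $a$ to $b$ in $A$. The normalized summands define the law $\PP_A^{a,b}$ of LERW from $a$ to $b$ in $A$.

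A \emph{chain} of length $n$ in $A$ is a sequence of balls $B_1,\dots,B_n$ with the following properties. Their radii exceed a large universal constant. Consecutive balls intersect and have radii within a factor two. All lattice points of the doubled balls belong to $A$. A walk started in $B_i$ reaches $B_{i+1}$ before leaving $A$ with probability at least $c$. So, if $B_n$ has radius $\rho$,
\begin{equation}\label{eq:chain}
G_A(z,w)\ge c^n/\rho\qquad\text{for all lattice points }z\in B_1,\ w\in B_n.
\end{equation}

\subsection{The scaling limit of 3D LERW}

By \cite[Theorem 1.2]{SS} and \cite[Theorems 1.1--1.3]{Natural}, the limit $\eta$ is injective, and it meets $\partial\DD$ only at time $\tau$. By \cite[Corollary 1.3]{Escape},
\begin{equation}\label{eq:length}
\EE|\gamma_m|\le Cm^\beta,\qquad\text{and hence}\qquad\EE\tau<\infty.
\end{equation}
The one-point estimate \cite[Theorem 1.1]{Escape} shows that $\EE\mu$ has a locally bounded density in $\DD\setminus\{0\}$. Thus, almost surely, $\mu(\partial Q)=0$ for all dyadic cubes $Q$. Finally, for compact $V\subset\DD\setminus\{0\}$, $x\in V$ and $r\le r_V$,
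\begin{equation}\label{eq:hit}
\limsup_{m\to\infty}\PP\big(\eta_m\text{ meets }B(x,r)\big)\le C_V\,r^{3-\beta}.
\end{equation}
This comes from \cite{Natural}; see \cite[Proposition 2.9]{HLS}.

\subsection{The uniform spanning tree}\label{se:ust}

Let $\UU$ be the UST of $\Z^3$. Its law is translation invariant. It is also \emph{negatively associated} \cite{FM,Lyons}: if $f_1,\dots,f_n\ge0$ are increasing functions of disjoint finite sets of edges, then $\EE\prod_if_i\le\prod_i\EE f_i$.

By Wilson's algorithm, $\gamma_m$ is a branch of the wired UST of $\Delta_m$. Wired spanning trees increase stochastically with the domain, and their limit is $\UU$; see \cite[Sections 4 and 5]{BLPS}. Thus for each $m$ we may assume that
\begin{equation}\label{eq:inside}
\gamma_m\text{ is a path in }\UU.
\end{equation}

Let $d_\UU$ be the graph distance in $\UU$, and let $B_\UU(t)$ be the $d_\UU$-ball of radius $t$ about $0$. We use three facts from the work of Angel, Croydon, Hern\'andez-Torres and Shiraishi \cite{ACHS}. Each of the following events has probability tending to one in the stated limit, uniformly in $\ell\ge1$.
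\begin{enumerate}
\item[(U1)] As $R\to\infty$: $[-2\ell,2\ell]^3\cap\Z^3\subset B_\UU(R\ell^\beta)$.
\item[(U2)] For fixed $R$, as $\delta\to0$: all $x,y\in B_\UU(R\ell^\beta)$ with $d_\UU(x,y)\le\delta\ell^\beta$ satisfy $|x-y|<\ell$.
\item[(U3)] For fixed $R$ and $\delta$, as $n\to\infty$: $B_\UU(R\ell^\beta)$ has a $\delta\ell^\beta$-net for $d_\UU$ with at most $n$ points.
\end{enumerate}
Fact (U1) is their comparison of Euclidean and intrinsic balls (equation (43) of the arXiv version). Facts (U2) and (U3) are the equicontinuity and total boundedness contained in their tightness theorem \cite[Theorem 1.1]{ACHS}; see Sections 2 and 4 there.

\section{Estimates from the uniform spanning tree}\label{se:upper}

In this section we show that the curve crosses few cubes too fast (Proposition \ref{prop:fast}), and that the upper $h$-density of $\mu$ is bounded (Proposition \ref{prop:upper}).

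\subsection{Two local quantities}

For an integer $\ell\ge1$ and $v\in\Z^3$, let $\square_v=\ell v+(0,\ell]^3$. An \emph{$\ell$-arm} from $z$ is a self-avoiding path in $\UU$ that starts at $z$ and ends on first reaching $\{y:\|y-z\|=\ell\}$. Define
\begin{align*}
Y_v^\ell&=\ell^{-\beta}\,\#\{z\in\square_v:\text{ there are two $\ell$-arms from $z$ that share only }z\},\\
I_v^{\ell,\delta}&=1\{\text{some $z\in\square_v$ has an $\ell$-arm of at most $\delta\ell^\beta$ steps}\}.
\end{align*}
We omit $v$ when $v=0$. Both are increasing functions of the edges inside $\ell v+(-\ell,2\ell]^3$. These regions are disjoint for distinct $v$ in the same class modulo $3$. Let $W_v=f(Y_v^\ell)$ or $W_v=f(I_v^{\ell,\delta})$, where $f\ge0$ is nondecreasing. H\"older's inequality over the $27$ classes, followed by negative association, gives
\begin{equation}\label{eq:NA}
\EE\exp\Big(\sum_{v\in S}W_v\Big)\le\big(\EE e^{27W_0}\big)^{|S|/27}\qquad\text{for finite }S\subset\Z^3.
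\end{equation}

\begin{lemma}\label{lem:tight}
The family $(Y^\ell)_{\ell\ge1}$ is tight, and $\sup_\ell\PP(I^{\ell,\delta}=1)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
On the events (U1) and (U2) we have $I^{\ell,\delta}=0$. Suppose that (U3) also holds, and let $z$ be counted in $Y^\ell$. The ends of its two arms are at $d_\UU$-distance more than $\delta\ell^\beta$ from $z$. The net points closest to these ends therefore lie in different components of $\UU\setminus\{z\}$. So $z$ is on the path between two net points, and $Y^\ell\le n^2(2R+1)$.
\end{proof}

Negative association upgrades tightness to a sharp tail bound.

\begin{prop}\label{prop:Y}
For all powers of two $\ell$ and all $u\ge1$,
\[
\EE e^{uY^\ell}\le\exp\big(Cu^{3/\beta}\big),\qquad
\PP(Y^\ell>u)\le C\exp\big(-cu^{3/(3-\beta)}\big).
\]
\end{prop}

\begin{proof}
In this proof $\ell$, $L$ and $N$ are powers of two. For $N\le\ell$, shortening the arms gives
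\begin{equation}\label{eq:sub}
Y^\ell\le N^{-\beta}\sum_{v\in\{0,\dots,N-1\}^3}Y_v^{\ell/N}.
\end{equation}
Fix $N$ so large that $\alpha=27N^{-\beta}\le1$ and $2N^3e^{1-1/\alpha}\le1/4$. Put $t=1/(8N^3)$. Given $L$, let $y=\max\{1,\max_{\ell\le L}\EE Y^\ell\}$, which is finite. We claim that
\begin{equation}\label{eq:boot}
\EE e^{tY^\ell/y}\le2\qquad\text{for all }\ell\le L.
\end{equation}
For $\ell<N$ this holds because $Y^\ell\le N^3$. For $\ell\ge N$ we argue by induction. Considering the cases $\alpha x\le1$ and $\alpha x>1$ separately, we have $e^{\alpha x}\le1+2\alpha x+e^{1-1/\alpha}e^x$ for $x\ge0$. By \eqref{eq:sub}, \eqref{eq:NA} and the induction hypothesis,
\[
\EE e^{tY^\ell/y}\le\big(\EE e^{\alpha tY^{\ell/N}/y}\big)^{N^3/27}
\le\exp\big(N^3(2t+2e^{1-1/\alpha})\big)\le e^{1/2}.
\]
This proves \eqref{eq:boot}. In particular $\EE(Y^\ell)^2\le4y^2/t^2$ for $\ell\le L$.

By Lemma \ref{lem:tight} there is $K\ge1$ with $\PP(Y^\ell>K)\le t^2/16$ for all $\ell$. The Cauchy--Schwarz inequality gives $\EE Y^\ell\le K+y/2$ for $\ell\le L$. Hence $y\le2K$, whatever the value of $L$. With $t_0=t/(2K)$ we obtain $\EE e^{t_0Y^\ell}\le2$ for all $\ell$.

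Given $u\ge1$, now take $N$ to be the smallest power of two with $27uN^{-\beta}\le t_0$. If $N\le\ell$, then \eqref{eq:sub} and \eqref{eq:NA} give $\EE e^{uY^\ell}\le2^{N^3}$. If $N>\ell$, then $uY^\ell\le uN^{3-\beta}\le N^3$. Since $N\le Cu^{1/\beta}$, the first bound follows. The second follows from the first by Chernoff's inequality.
\end{proof}

\subsection{Fast cubes}

Two points of $\Z^3$, and the corresponding cubes, are \emph{neighbors} if the points are at supremum distance at most one. An \emph{animal} is a finite set that is connected for this relation. The next lemma is the usual union bound for greedy lattice animals; compare \cite{CGGK}.

\begin{lemma}\label{lem:animal}
There is a universal $\kappa$ with the following property. Suppose that $W_v\ge0$ and $\EE\exp(\sum_{v\in S}W_v)\le e^{|S|}$ for all finite $S$. Then for each $v_0$ and $t\ge0$,
\[
\PP\Big(\sum_{v\in\cA}W_v>\kappa|\cA|+t\text{ for some animal }\cA\ni v_0\Big)\le e^{-t}.
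\]
Moreover, $\EE\sum_{v\in\cA}W_v\le\kappa\,\EE|\cA|$ for every random animal $\cA\ni v_0$.
\end{lemma}

\begin{proof}
At most $C^n$ animals of size $n$ contain $v_0$. Let $X$ be the supremum of $\sum_{v\in\cA}W_v-\kappa|\cA|$ over animals $\cA\ni v_0$. For large $\kappa$ we have $\EE e^X\le\sum_{n\ge1}C^ne^{(1-\kappa)n}\le1$. Hence $\PP(X>t)\le e^{-t}$ and $\EE X\le0$.
\end{proof}

Given $K\ge1$, use Lemma \ref{lem:tight} to choose $\delta=\delta(K)$ with $\PP(I^{\ell,\delta}=1)\le e^{-27K}$ for all $\ell$. By \eqref{eq:NA}, Lemma \ref{lem:animal} then applies to $W_v=KI_v^{\ell,\delta}$.

As a first application, let $\cA_\ell$ be the animal of those $v$ for which $\gamma_m$ has a vertex in $\square_v$. Take $K=2\kappa$. Split $\gamma_m$ into at most $1+|\gamma_m|/(\delta\ell^\beta)$ runs of consecutive vertices, each spanning at most $\delta\ell^\beta$ steps. By \eqref{eq:inside}, a run that meets a cube with $I_v^{\ell,\delta}=0$ meets at most $27$ cubes. The expected number of $v\in\cA_\ell$ with $I_v^{\ell,\delta}=1$ is at most $\EE|\cA_\ell|/2$. With \eqref{eq:length}, this gives
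\begin{equation}\label{eq:count}
\EE|\cA_\ell|\le C(m/\ell)^\beta,\qquad1\le\ell\le m.
\end{equation}

We now pass to the continuum. A dyadic cube $Q$ of side $r$ is \emph{$\delta$-fast} if there are times $u,u'$ with
\[
\eta(u)\in Q,\qquad|u-u'|<\delta r^\beta,\qquad\|\eta(u)-\eta(u')\|>r.
\]
If $Q$ meets $\KK$ and is not $\delta$-fast, then
\begin{equation}\label{eq:slow}
\mu(3Q)\ge\min\{\delta r^\beta,\tau\}.
\end{equation}
Let $\cN_r(s,t)$ be the number of dyadic cubes of side $r$ that meet $\eta[s,t]$.

\begin{prop}\label{prop:fast}
For every $\varepsilon>0$ there is $\delta>0$ such that almost surely, for all small dyadic $r$ and all $0\le s\le t\le\tau$,
\begin{equation}\label{eq:fast}
\#\{\text{$\delta$-fast cubes of side $r$ that meet }\eta[s,t]\}\le\varepsilon\big(\cN_r(s,t)+\log(1/r)\big).
\end{equation}
Moreover, almost surely, for all small dyadic $r$ and all such $s,t$,
\begin{equation}\label{eq:cover}
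\cN_r(s,t)\le C\big((t-s)r^{-\beta}+\log(1/r)\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $K$, $\delta=\delta(K)$ and $r$, and put $\ell=rm$. By Lemma \ref{lem:animal} and a union bound over $Cr^{-3}$ choices of $v_0$, with probability at least $1-Cr$ every animal $\cA$ that meets $[-2/r,2/r]^3$ satisfies
\begin{equation}\label{eq:fastdisc}
K\sum_{v\in\cA}I_v^{\ell,\delta}\le\kappa|\cA|+4\log(1/r).
\end{equation}
Couple the curves so that $\eta_m\to\eta$ almost surely, and for each $m$ sample a tree as in \eqref{eq:inside}. With probability at least $1-Cr$, the event above occurs for infinitely many $m$.

If $Q$ is $\delta$-fast, then for all large $m$ one of its $27$ neighbors has $I_v^{\ell,\delta}=1$. Apply \eqref{eq:fastdisc} to the animal formed by the neighbors of the cubes that meet $\eta[s,t]$. The left side of \eqref{eq:fast} is then at most $27K^{-1}(27\kappa\cN_r(s,t)+4\log(1/r))$. Taking $K$ large and using the Borel--Cantelli lemma proves \eqref{eq:fast}.

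For \eqref{eq:cover}, take $\varepsilon=1/2$ and split $[s,t]$ into at most $1+(t-s)/(\delta r^\beta)$ intervals shorter than $\delta r^\beta$. The image of each meets at most $27$ cubes that are not $\delta$-fast.
\end{proof}

\subsection{The upper density}

\begin{prop}\label{prop:upper}
Almost surely, $\limsup_{r\to0}\mu(B(x,r))/h(r)\le C$ for $\mu$-almost every $x$. In particular, $\mu$ vanishes on every $\HH^h$-null set.
\end{prop}

\begin{proof}
Let $r=2^{-j}$, $\ell=rm$ and $u_j=K(\log j)^{1-\beta/3}$. Put $W_v=Y_v^\ell1\{Y_v^\ell>u_j\}$. If $K$ is a large universal constant, Proposition \ref{prop:Y} gives, for large $j$,
\[
\EE e^{27W_0}\le1+\big(\EE e^{54Y^\ell}\big)^{1/2}\,\PP(Y^\ell>u_j)^{1/2}\le1+j^{-3}.
\]
Group the cubes $\square_v$ into cubes of side $j\ell$, and add up the $j^3$ variables $W_v$ in each group. By \eqref{eq:NA}, these sums satisfy the hypothesis of Lemma \ref{lem:animal}. With \eqref{eq:count} we get
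\[
\EE\sum_{v\in\cA_\ell}W_v\le\kappa\,\EE|\cA_{j\ell}|\le C(jr)^{-\beta}.
\]

Call a cube $Q=rv+(0,r]^3\subset\DD$ \emph{interior} if its distance from $\{0\}\cup\partial\DD$ is at least $2r$. Then $\gamma_m$ provides two $\ell$-arms from each of its vertices in $Q^{(m)}$, so $m^{-\beta}\#(\gamma_m\cap Q^{(m)})\le r^\beta Y_v^\ell$. The left side converges in law to $\mu(Q)$, because $\mu(\partial Q)=0$. Call $Q$ \emph{heavy} if it is interior and $\mu(Q)>u_jr^\beta$. By Fatou's lemma, the heavy cubes have expected total mass at most $Cj^{-\beta}$.

Let $F_j$ be the set of $x\in\DD$ at distance at least $6r$ from $\{0\}\cup\partial\DD$ with $\mu(B(x,r))>27u_jr^\beta$. If a cube meets $F_j$, its neighbor of largest mass is heavy. Each heavy cube arises in this way from at most $27$ cubes, none of which has larger mass. Hence $\EE\mu(F_j)\le Cj^{-\beta}$.

Since $\beta>1$, almost surely $\mu$-almost every $x$ lies in only finitely many $F_j$. This proves the first claim. The second follows from \eqref{eq:balls} and Lemma \ref{lem:density}(a).
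\end{proof}

\section{A resampling result}\label{se:resample}

This section is devoted to the following proposition.

\begin{prop}\label{prop:resample}
There are universal constants $\delta_0,C_1>0$ and, for each dyadic $\sigma\le1$, a probability law $\nu_\sigma$ on curves in $[-\sigma,\sigma]^3$ with
\begin{equation}\label{eq:duration}
\nu_\sigma(\text{duration}\ge\delta_0\sigma^\beta)\ge1/2,
\end{equation}
for which the following holds.

Let $V\subset\DD\setminus\{0\}$ be compact, and let $Q$ be a dyadic cube of side $r\le r_V$ that meets $V$. Let $\theta\in(0,1/10)$, let $N$ be a power of two, and put $M=N^3$ and $\sigma=r/(32N)$. Let $x_1,\dots,x_M$ be the centers of the subcubes of $Q$ of side $r/N$. Then one can couple $\eta$ with an event $J$ and curves $\eta',\omega_1,\dots,\omega_M$ so that:
\begin{enumerate}
\item[(i)] $\PP(\KK\cap Q\ne\emptyset,\ J^c)\le C_V\,\theta^{1/3}r^{3-\beta}$.
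\item[(ii)] The $\omega_i$ are i.i.d.\ with law $\nu_\sigma$, and are independent of $(\eta,1_J)$.
\item[(iii)] On $J$, the curve $\eta'$ consists of an initial arc of $\eta$, then a curve in $5Q$, then a final arc of $\eta$. Each $x_i+\omega_i$ is an arc of $\eta'$.
\item[(iv)] $\PP(J,\ \eta'\in\cdot\,)\le\theta^{-C_1}e^{C_1M}\,\PP(\eta\in\cdot\,)$.
\end{enumerate}
\end{prop}

We first work on the lattice, and pass to the limit in Subsection \ref{se:limit}.

\subsection{Entering and leaving a cube}

Let $\Lambda=[-\ell,\ell]^3\cap\Z^3$, and write $t\Lambda=[-t\ell,t\ell]^3\cap\Z^3$. Call $(A,a,b)$ \emph{admissible} if $a\ne b$, $\|a\|=\|b\|=\ell$, and $A$ is a finite set that contains $\Lambda\setminus\{a,b\}$ but neither $a$ nor $b$. Call it \emph{$\theta$-regular} if, in addition, $a$ and $b$ are at supremum distance at least $\theta\ell$ from each other and from the twelve edges of the cube.

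Let $k\ge1$ be an integer, and suppose that $a$ is at supremum distance more than $4k$ from the edges. Run a walk from $a$ until it first reaches supremum distance $k$ from $a$. Let $e_a$ be the probability that it stays in $A$ at all positive times up to and including this one. Let $\Sigma_a$ be the face of $a+[-k,k]^3$ that lies at depth $k$ inside $\Lambda$. Define $e_b$ and $\Sigma_b$ in the same way. The next lemma adapts an argument of Masson \cite{Masson}.

\begin{lemma}\label{lem:enter}
The walk stays in $A$ in this sense and ends in $\Sigma_a$ with probability at least $e_a/6$.
\end{lemma}

\begin{proof}
Choose coordinates with $a=0$ and $\Sigma_a\subset\{x_1=k\}$. All points of $[-k,k]^3$ outside $A$ then have $x_1\le0$. Let $f(x)$ be the probability that a walk from $x$ first reaches the boundary of $[-k,k]^3$ in $\Sigma_a$. By symmetry $f(0)=1/6$.

We claim that $f(x)\le1/6$ when $x_1\le0$. Run the walk in continuous time, so that its coordinates are independent. For every $t$, the probability that the first coordinate leaves $(-k,k)$ at $k$ by time $t$ is no larger from $x_1\le0$ than from $0$, because it must pass through $0$ first. The exit times of the other two coordinates are stochastically largest when they start at $0$. The claim follows.

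By the strong Markov property, the walk visits $A^c$ at a positive time and then ends in $\Sigma_a$ with probability at most $(1-e_a)/6$. Subtract this from $1/6$.
\end{proof}

Suppose that both points are as above and $\|a-b\|\ge4k$. Split a path from $a$ to $b$ at its first visit to $\{\|\cdot-a\|=k\}$ and its last visit to $\{\|\cdot-b\|=k\}$. This gives
\begin{equation}\label{eq:Z}
\frac{e_ae_b}{36}\min_{z\in\Sigma_a,\,w\in\Sigma_b}G_A(z,w)\le Z_A(a,b)\le\frac{Ce_ae_b}{k}.
\end{equation}

Now let $Q$ be as in Proposition \ref{prop:resample}. For large $m$, the set $(4Q)^{(m)}$ is a translate of $\Lambda$ with $\ell=2rm$, and we identify the two. If $\gamma$ meets $\Lambda$, let $a$ and $b$ be its first and last vertices in $\Lambda$. Let $\gamma^-$ be the part of $\gamma$ up to $a$, and $\gamma^+$ the part from $b$ on. Put $A=\Delta_m\setminus(\gamma^-\cup\gamma^+)$. When $a\ne b$, the triple $(A,a,b)$ is admissible. We have
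\[
\PP(\gamma=\lambda)=6^{-|\lambda|}\Phi_\lambda(\Delta_m),\qquad
\Phi_{\gamma^-\oplus\lambda\oplus\gamma^+}(\Delta_m)=\Phi_{\gamma^-\cup\gamma^+}(\Delta_m)\,\Phi_\lambda(A).
\]
Therefore
\begin{equation}\label{eq:gibbs}
\text{given }(\gamma^-,\gamma^+),\text{ the middle part of $\gamma$ has law }\PP_A^{a,b}.
\end{equation}
Let $J_m$ be the event that $\gamma$ meets $\Lambda$ and $(A,a,b)$ is $\theta$-regular.

\begin{lemma}\label{lem:regular}
$\limsup_{m\to\infty}\PP(\gamma\text{ meets }\tfrac12\Lambda,\ J_m^c)\le C_V\,\theta^{1/3}r^{3-\beta}$.
\end{lemma}

\begin{proof}
The $\theta\ell$-neighborhood of the edges is covered by $C/\theta$ balls of radius $\theta\ell$. By \eqref{eq:hit}, for large $m$ it is hit with probability at most $C_V\theta^{2-\beta}r^{3-\beta}$. Note that $2-\beta\ge1/3$.

Suppose that $a$ and $b$ lie outside this neighborhood and $d=\|a-b\|<\theta\ell$. They are then on the same face. If $d=0$, then $\gamma$ misses $\frac12\Lambda$. Otherwise we claim that
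\[
\PP_A^{a,b}\big(\text{the path meets }\tfrac12\Lambda\big)\le Cd/\ell.
\]
It suffices to bound the proportion of the weight $Z_A(a,b)$ carried by walks that meet $\frac12\Lambda$.

If $d$ exceeds a large constant, take $k=\lfloor d/4\rfloor$. Then \eqref{eq:Z} and \eqref{eq:chain} give $Z_A(a,b)\ge ce_ae_b/k$. Split the walks that meet $\frac12\Lambda$ as for \eqref{eq:Z}, and also at their first visit to $\frac12\Lambda$. The Green's function from there to $\{\|\cdot-b\|=k\}$ is at most $C/\ell$, so their weight is at most $Ce_ae_b/\ell$.

If $d$ is bounded, a single path along the face gives $Z_A(a,b)\ge c$, while the walks that meet $\frac12\Lambda$ have weight at most $C/\ell$. This proves the claim. By \eqref{eq:gibbs} and \eqref{eq:hit}, the case $d<\theta\ell$ contributes at most $C\theta\,\PP(\gamma\text{ meets }\Lambda)\le C_V\theta r^{3-\beta}$.
\end{proof}

\subsection{The standard piece}

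Let $s$ be a large power of two. In $\Z^3$, define
\begin{gather*}
\sC=[-s,s]^3,\qquad\sT=[-4s,4s]\times[-s,s]^2,\\
\sT^\pm=\sT\cap\{\pm x_1>0\},\qquad\sS^\pm=\sT\cap\{x_1=\pm2s\}.
\end{gather*}
A \emph{piece} is a self-avoiding path $\omega\subset\sC$ from the face $\{x_1=-s\}$ to the face $\{x_1=s\}$ that meets these faces only at its endpoints. Let $e^-(\omega)$ be the probability that a walk from the first vertex of $\omega$ stays in $\sT^-\setminus\omega$ at positive times until it reaches $\sS^-$. Define $e^+(\omega)$ likewise, using the last vertex, $\sT^+$ and $\sS^+$. Put
\[
w_s(\omega)=s^{-1}\,6^{-|\omega|}\,\Phi_\omega(\sT)\,e^-(\omega)\,e^+(\omega).
\]

\begin{lemma}\label{lem:mass}
For all large $s$, $\sum_\omega w_s(\omega)\ge c$.
\end{lemma}

\begin{proof}
Let $p^\pm=(\pm3s,0,0)$. Consider the paths $\pi$ from $p^-$ to $p^+$ in $\sT$ whose first coordinate satisfies $\pi_1(t')>\pi_1(t)-s/2$ whenever $t<t'$. Their total weight is at least $c/s$. Indeed, by the invariance principle, with probability at least $c$ a walk follows the segment from $p^-$ to $p^+$ within distance $s/100$ until it enters $B(p^+,s/20)$. From there, the Green's function to $p^+$ in $B(p^+,s/10)$ is at least $c/s$.

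The loop-erasure $\lambda$ of such a path obeys the same constraint. Cut it at its last visit to $\{x_1=-s\}$ and its first visit to $\{x_1=s\}$. This gives $\lambda=\lambda^-\oplus\omega\oplus\lambda^+$, where $\omega$ is a piece and $\lambda^\pm\subset\{\pm x_1>s/2\}$.

A loop in $\sT$ that meets $\lambda^\pm$ and misses $\omega$ either lies in $\sT^\pm\setminus\omega$ or has diameter at least $s/2$. By the Gaussian heat kernel bound, the loops in $\sT$ of diameter at least $s/2$ have mass at most $Cs^3\sum_nn^{-5/2}e^{-cs^2/n}\le C$. Hence
\[
\Phi_\lambda(\sT)\le C\,\Phi_\omega(\sT)\,\Phi_{\lambda^-}(\sT^-\setminus\omega)\,\Phi_{\lambda^+}(\sT^+\setminus\omega).
\]
Let $z^-$ and $z^+$ be the first and last vertices of $\omega$. Summing over $\lambda^\pm$ with \eqref{eq:loop}, we obtain
\[
\frac cs\le C\sum_\omega6^{-|\omega|}\Phi_\omega(\sT)\,Z_{\sT^-\setminus\omega}(z^-,p^-)\,Z_{\sT^+\setminus\omega}(z^+,p^+).
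\]
Splitting at the first visit to $\sS^\pm$ shows that $Z_{\sT^\pm\setminus\omega}(z^\pm,p^\pm)\le Ce^\pm(\omega)/s$. The lemma follows.
\end{proof}

Let $\bar w_s$ be $w_s$ normalized to a probability measure. Thus $w_s\ge c\,\bar w_s$.

\subsection{Inserting many pieces}

Forcing LERW through a tube is a familiar device; see for example \cite{Holder}. Here we also need to prescribe the pieces exactly, uniformly in the surrounding configuration.

Let $N$ be a power of two, $M=N^3$ and $\ell=64Ns$. Divide $\frac14\Lambda$ into $M$ \emph{cells} of side $32s$, with centers $y_1,\dots,y_M$.

\begin{lemma}\label{lem:insert}
There is a universal $C_1\ge1$ with the following property. Let $\theta\in(0,1/10)$, let $s\ge s_0(\theta)$, and let $(A,a,b)$ be $\theta$-regular. To the sequences $\vec\omega=(\omega_1,\dots,\omega_M)$ of pieces one can assign pairwise disjoint sets $\Omega(\vec\omega)$ of self-avoiding paths from $a$ to $b$ in $A$, such that each path of $\Omega(\vec\omega)$ stays in $\frac54\Lambda$ and contains every $y_i+\omega_i$ as a subpath, and
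\[
\PP_A^{a,b}\big(\Omega(\vec\omega)\big)\ge\theta^{C_1}e^{-C_1M}\prod_{i=1}^M\bar w_s(\omega_i).
\]
\end{lemma}

\begin{proof}
Write $\sC_i,\sT_i,\sT_i^\pm,\sS_i^\pm$ for the translates by $y_i$, and write $\omega_i$ also for $y_i+\omega_i$. Number the cells along a back-and-forth sweep. Then consecutive cells share a face, and the first and last cells are corner cells, distinct if $N\ge2$.

\smallskip\noindent
\emph{Step 1: disjoint regions.} We construct pairwise disjoint sets $R_0,\dots,R_M\subset A$. They will satisfy $\sT_i^-\subset R_{i-1}$ and $\sT_i^+\subset R_i$, and none of them will meet a middle square $\sT_i\setminus(\sT_i^-\cup\sT_i^+)$.

The sweep enters each cell through one face and leaves through another. For the first entrance and the last exit, use distinct faces on the boundary of $\frac14\Lambda$. Inside cell $i$, join the center of the entrance face to the $s/2$-neighborhood of $\sS_i^-$ by a corridor of width $cs$ that avoids $\sC_i\cup\sT_i^+$. Join the $s/2$-neighborhood of $\sS_i^+$ to the center of the exit face by a disjoint corridor that avoids $\sC_i\cup\sT_i^-$. We count the neighborhoods as parts of the corridors. Up to scaling and translation, only finitely many configurations are needed. For $1\le i<M$, let $R_i$ consist of $\sT_i^+$, $\sT_{i+1}^-$ and the two corridors between them. Any point of $\sS_i^+$ is joined to any point of $\sS_{i+1}^-$ by a chain of bounded length in $R_i\setminus(\sC_i\cup\sC_{i+1})$, with radii of order $s$.

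It remains to connect $a$ and $b$. By regularity, $a/|a|$ and $b/|b|$ are at distance at least $c\theta$. The plane that bisects these unit vectors passes through the origin. It bounds open half-spaces $H_a\ni a$ and $H_b\ni b$, and it is at distance at least $c\theta\ell$ from $a$ and $b$. Take $k=\lfloor c'\theta\ell\rfloor$, with $c'<1/4$ so small that the cubes of radius $4k$ about $a$ and $b$ lie in $H_a$ and $H_b$ respectively.

Let $\mathbf n$ be the unit normal pointing into $H_a$, and choose a signed coordinate vector $\mathbf e$ with $\mathbf e\cdot\mathbf n\ge1/\sqrt3$. Let
\[
O_a=H_a\cap\{\ell/2<\|x\|<\ell\},
\]
and define $O_b$ likewise. Every $z\in\Sigma_a$ is joined to $\frac34\ell\mathbf e$ by a chain of length at most $C\log(1/\theta)$ in $O_a$. To see this, first move from $z$ a distance $\ell/10$ towards $\frac12\ell\mathbf n$. Since $H_a\cap(-\ell,\ell)^3$ is convex, after moving a distance $t$ we are at distance at least $c(k+t)$ from $\partial O_a$. Then move radially to the surface $\|x\|=\frac34\ell$, and follow the radial projection onto this surface of the segment to $\frac34\ell\mathbf e$. These last two moves keep a distance $c\ell$ from $\partial O_a$.

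Finally, inside $\frac12\Lambda\setminus\frac14\Lambda$, take two disjoint corridors of width $cs$ and length at most $C\ell$. One joins $\frac12\ell\mathbf e$ to the entrance of the first cell, and the other joins $-\frac12\ell\mathbf e$ to the exit of the last cell. Let $R_0$ consist of $A\cap(a+[-k,k]^3)$, the lattice points of $O_a$, the corridors from $\frac12\ell\mathbf e$ to $\sS_1^-$, and $\sT_1^-$. Define $R_M$ in the same way from $b$. Any point of $\Sigma_a$ is joined to any point of $\sS_1^-$ by a chain in $R_0\setminus\sC_1$ of length at most $C(\log(1/\theta)+N)$, with last radius of order $s$. The same holds for $\Sigma_b$ and $\sS_M^+$.

\smallskip\noindent
\emph{Step 2: the paths.} Put $R_i'=R_i\setminus\bigcup_j\omega_j$. Let $z_i^-$ and $z_i^+$ be the first and last vertices of $\omega_i$, and set $z_0^+=a$ and $z_{M+1}^-=b$. Let $\Omega(\vec\omega)$ consist of all paths
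\[
\lambda=\lambda_0\oplus\omega_1\oplus\lambda_1\oplus\dots\oplus\omega_M\oplus\lambda_M,
\]
where $\lambda_i$ is a self-avoiding path from $z_i^+$ to $z_{i+1}^-$ in $R_i'$. These paths are self-avoiding and stay in $\frac54\Lambda$.

Only $\omega_i$ visits the $i$th middle square. We recover $\omega_i$ by following $\lambda$ from such a visit backwards to the left face of $\sC_i$ and forwards to its right face. So the sets $\Omega(\vec\omega)$ are disjoint.

\smallskip\noindent
\emph{Step 3: their weight.} Consider, for each $i$, the loops in $\sT_i$ that meet $\omega_i$, and the loops in $R_i'$ that meet $\lambda_i$. All these families are disjoint, and consist of loops in $A$ that meet $\lambda$. By \eqref{eq:loop},
\[
\sum_{\lambda\in\Omega(\vec\omega)}6^{-|\lambda|}\Phi_\lambda(A)\ge
\prod_{i=1}^M6^{-|\omega_i|}\Phi_{\omega_i}(\sT_i)\ \prod_{i=0}^MZ_{R_i'}(z_i^+,z_{i+1}^-).
\]
For $1\le i<M$, split a path at its first visit to $\sS_i^+$ and its last visit to $\sS_{i+1}^-$. Then \eqref{eq:chain} gives
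\[
Z_{R_i'}(z_i^+,z_{i+1}^-)\ge c\,s^{-1}e^+(\omega_i)\,e^-(\omega_{i+1}).
\]
In the same way, Lemma \ref{lem:enter} and \eqref{eq:chain} give
\[
Z_{R_0'}(a,z_1^-)\ge\theta^Cc^Ns^{-1}e_a\,e^-(\omega_1),\qquad
Z_{R_M'}(z_M^+,b)\ge\theta^Cc^Ns^{-1}e^+(\omega_M)\,e_b.
\]
The total weight is therefore at least $\theta^Cc^Ms^{-1}e_ae_b\prod_iw_s(\omega_i)$. Divide by the upper bound in \eqref{eq:Z}, and use $k/s\ge c\theta$ and $w_s\ge c\,\bar w_s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:resample}}\label{se:limit}

\begin{proof}
We first construct $\nu_\sigma$. Fix a small dyadic $r_0$, and consider the finitely many cubes of side $r_0$ that meet the sphere $\{|x|=1/2\}$. The curve $\eta_m$ meets one of them. By Lemma \ref{lem:regular} with a small fixed $\theta$, for each large $m$ one of these cubes has $\PP(J_m)\ge c$. Apply \eqref{eq:gibbs} and Lemma \ref{lem:insert} with $N=1$ and $s=r_0m/32$. For every set $\mathcal S$ of pieces, we get
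\[
\bar w_s(\mathcal S)\le C\,\PP(\gamma_m\text{ contains a translate of a member of }\mathcal S).
\]
The curves $\eta_m$ are tight. The arcs of the curves in a compact set form a relatively compact set, and those of diameter at least $r_0/16$ have durations bounded away from zero. Hence the laws $\bar w_s$, rescaled by $s^{-1}$ in space and $s^{-\beta}$ in time, are tight as $s\to\infty$. Moreover, there is $\delta_0>0$ with $\bar w_s(|\omega|\ge\delta_0s^\beta)\ge1/2$ for all large $s$.

By a diagonal argument, fix a sequence of $m$ along which $\bar w_{\sigma m}$, rescaled by $m^{-1}$ in space and $m^{-\beta}$ in time, converges for every dyadic $\sigma$. The limits $\nu_\sigma$ satisfy \eqref{eq:duration}, since the event there is closed.

Now fix $Q$, $\theta$ and $N$, and put $s=\sigma m$. Sample pieces $\omega_1,\dots,\omega_M$ from $\bar w_s$, independently of each other and of $\gamma$. On $J_m$, sample $\lambda$ from $\PP_A^{a,b}(\,\cdot\mid\Omega(\vec\omega))$ and set $\gamma'=\gamma^-\oplus\lambda\oplus\gamma^+$. Off $J_m$, set $\gamma'=\gamma$.

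The sets $\Omega(\vec\omega)$ are disjoint. So Lemma \ref{lem:insert} shows that, given $\gamma^\pm$, the law of $\lambda$ is at most $\theta^{-C_1}e^{C_1M}\PP_A^{a,b}$. By \eqref{eq:gibbs},
\begin{equation}\label{eq:dom}
\PP(J_m,\ \gamma'\in\cdot\,)\le\theta^{-C_1}e^{C_1M}\,\PP(\gamma\in\cdot\,).
\end{equation}
After rescaling, $(\gamma,\gamma',1_{J_m},\vec\omega)$ is therefore tight, jointly with the times that delimit $\gamma^\pm$ and the inserted pieces. Take a limit along a further subsequence. Properties (ii) and (iii) pass to the limit, and \eqref{eq:dom} gives (iv). Since $Q$ lies in the interior of $2Q$, and meeting an open set is an open condition, (i) follows from Lemma \ref{lem:regular}.
\end{proof}

\section{A lower density estimate}\label{se:lower}

For a Borel set $S\subset[0,\infty]$ and a curve $\xi$, let $\mu_\xi^S$ be the restriction of $\mu_\xi$ to $\{x:D_{\mu_\xi}(x)\in S\}$. This construction commutes with translations. It is also local:
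\begin{equation}\label{eq:local}
\text{if $\xi$ is an arc of an injective curve $\zeta$, then $\mu_\xi^S$ is the restriction of $\mu_\zeta^S$ to $\xi$.}
\end{equation}
Indeed, $\mu_\xi$ and $\mu_\zeta$ agree near every point of $\xi$ other than its endpoints.

The next proposition will give both the finiteness of $\HH^h(\KK)$ and the zero--one law.

\begin{prop}\label{prop:lower}
Let $[0,\infty]$ be partitioned into two Borel sets. There is a deterministic choice $S$ of one of them such that, almost surely,
\[
\HH^h\Big(\Big\{x\in\KK:\ \lim_{r\to0}\frac{\mu_\eta^S(B(x,r))}{h(r)}=0\Big\}\Big)=0.
\]
\end{prop}

\begin{proof}
Put $r_j=16^{-j}$. A dyadic cube of side $r_j$ is said to have \emph{level} $j$, and $Q_j(x)$ is the cube of level $j$ that contains $x$.

\smallskip\noindent
\emph{Step 1: parameters and the choice of $S$.} For large $n$, let $N$ be the largest power of two such that $M=N^3$ satisfies $(4e^{C_1})^M\le n^{1/4}$. Put
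\[
\theta=n^{-1/(4C_1)},\qquad L_n=\tfrac14\delta_0N^3(32N)^{-\beta}.
\]
For large $n$ we have $N\ge16$, and
\begin{equation}\label{eq:param}
4^M\theta^{-C_1}e^{C_1M}\le n^{1/2},\qquad L_n\ge c(\log n)^{1-\beta/3}\ge1.
\end{equation}
Let $n\le j<2n$ and $\sigma=r_j/(32N)$. By \eqref{eq:duration}, at least one of the two sets $S$ satisfies
\begin{equation}\label{eq:good}
\nu_\sigma\big(\mu_\omega^S(\R^3)\ge\delta_0\sigma^\beta/2\big)\ge1/4.
\end{equation}
So we can fix $S$ such that, for infinitely many $n$, \eqref{eq:good} holds for at least $n/2$ of the levels $j\in[n,2n)$. From now on we consider only these $n$, and call these levels \emph{good}.

\smallskip\noindent
\emph{Step 2: the first scale with large mass.} Put $A_j(x)=Q_j(x)\setminus5Q_{j+1}(x)$. For a curve $\xi$, let $\Gamma_j(\xi)$ be the set of $x\in\R^3$ for which $j$ is the smallest integer $i\ge n$ with
\[
\mu_\xi^S\big(A_i(x)\big)\ge L_nr_i^\beta.
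\]
These sets are disjoint, so $\sum_j\EE\mu(\Gamma_j(\eta))\le\EE\tau$. Hence there is a good level $j=j(n)$ with
\begin{equation}\label{eq:pigeon}
\EE\mu\big(\Gamma_j(\eta)\big)\le C/n.
\end{equation}
Call a cube $Q$ of this level \emph{poor} if, for each $i$ with $n\le i<j$, the cube $Q'\supset Q$ of level $i$ satisfies $\mu_\eta^S(Q')<L_nr_i^\beta$.

\smallskip\noindent
\emph{Step 3: resampling a poor cube.} Fix a compact $V\subset\DD\setminus\{0\}$ and a cube $Q$ of level $j$ that meets $V$. Use the coupling of Proposition \ref{prop:resample}. Suppose that $J$ occurs, that $Q$ is poor, and that all $M$ curves $\omega_i$ belong to the event in \eqref{eq:good}. By (ii), this has probability at least $4^{-M}\PP(J,\ Q\text{ poor})$. By (iv), $\eta'$ is almost surely injective on $J$, so \eqref{eq:local} applies to it.

We claim that $Q\subset\Gamma_j(\eta')$. Let $x\in Q$. The cube $5Q_{j+1}(x)$ has side $5r_j/16$, so it meets at most half of the inserted pieces. The other pieces lie in $A_j(x)$, and therefore
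\[
\mu_{\eta'}^S\big(A_j(x)\big)\ge\frac M2\cdot\frac{\delta_0\sigma^\beta}2=L_nr_j^\beta.
\]
For $n\le i<j$ we have $5Q\subset5Q_{i+1}(x)$, so $A_i(x)$ is disjoint from $5Q$. Outside $5Q$ we have $\mu_{\eta'}^S\le\mu_\eta^S$, by (iii) and \eqref{eq:local}. Since $Q$ is poor, $\mu_{\eta'}^S(A_i(x))<L_nr_i^\beta$. This proves the claim.

In particular, $\mu_{\eta'}(Q\cap\Gamma_j(\eta'))\ge r_j^\beta$ on the event considered. By (iv), \eqref{eq:param} and Markov's inequality,
\[
\PP(J,\ Q\text{ poor})\le n^{1/2}\,r_j^{-\beta}\,\EE\mu\big(Q\cap\Gamma_j(\eta)\big).
\]
Let $X_n$ be the number of poor cubes of level $j(n)$ that meet $\KK\cap V$. Add the bound (i), sum over at most $Cr_j^{-3}$ cubes, and use \eqref{eq:pigeon}. We obtain
\begin{equation}\label{eq:poor}
r_j^\beta\,\EE X_n\le C_V\theta^{1/3}+Cn^{-1/2}\le C_Vn^{-c}.
\end{equation}

\smallskip\noindent
\emph{Step 4: covering.} For a small universal $c_2>0$ and large $k$, let
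\[
F_k=\big\{x\in\KK\cap V:\ \mu_\eta^S(B(x,r))\le c_2h(r)\text{ for all }r\le1/k\big\}.
\]
By \eqref{eq:param}, we can choose $c_2$ so that $c_2h(2r_i)<L_nr_i^\beta$ for all large $n$ and all $n\le i<2n$. Then, for large $n$, every cube of level $j(n)$ that meets $F_k$ is poor. Thus
\[
\HH^h(F_k)\le\liminf_nX_n\,h(2r_{j(n)}).
\]
By \eqref{eq:poor}, $\EE X_n\,h(2r_{j(n)})\le C_Vn^{-c}\log n$, which tends to zero. By Fatou's lemma, $\HH^h(F_k)=0$ almost surely. Take the union over $k$ and over a sequence of sets $V$ that exhausts $\DD\setminus\{0\}$. This leaves out only the two endpoints of $\KK$.
\end{proof}

\section{Proofs of the main theorems}\label{se:proof}

\subsection{Minkowski content of all subsets}

\begin{proof}[Proof of Theorem \ref{thm:mink}]
We work on the almost sure event on which \eqref{eq:HLS} holds for all $Q\in\mathcal D^o$, no dyadic cube has mass on its boundary, and Proposition \ref{prop:fast} holds for all rational $\varepsilon$. The rest of the argument is deterministic. Write $\overline\cont_\beta$ and $\underline\cont_\beta$ for the upper and lower limits in the definition of content. Both are monotone, and the first is finitely subadditive.

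Since $B(F,r)=B(\overline F,r)$, we may assume that $F$ is compact. By \eqref{eq:cover}, the arcs $\eta[0,t]$ and $\eta[\tau-t,\tau]$ have upper content at most $Ct$, and each has $\mu$-measure $t$. It therefore suffices to treat $F\cap\eta[t,\tau-t]$ and let $t\to0$. So assume that $F$ is a compact subset of $\KK\cap(\DD\setminus\{0\})$.

Let $F_k$ be the union of the dyadic cubes of side $2^{-k}$ that meet $F$. For large $k$ these cubes belong to $\mathcal D^o$. Subadditivity and \eqref{eq:HLS} give $\overline\cont_\beta(F)\le c_0\mu(F_k)$. Letting $k\to\infty$, we get
\begin{equation}\label{eq:upcont}
\overline\cont_\beta(F)\le c_0\,\mu(F).
\end{equation}

Let $Q\ne Q'$ be two of the cubes that form $F_k$, and let $t>0$ be small. For $r\le t/2$,
\[
B(\KK\cap Q,r)\cap B(\KK\cap Q',r)\subset B\big(\KK\cap B(\partial Q,t),r\big).
\]
Apply \eqref{eq:upcont} to $\KK\cap B(\partial Q,t)$ and let $t\to0$. As $\mu(\partial Q)=0$, the overlap on the left has volume $o(r^{3-\beta})$. Hence
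\begin{equation}\label{eq:union}
\cont_\beta(\KK\cap F_k)=c_0\,\mu(F_k)\ge c_0\,\mu(F).
\end{equation}

It remains to compare $F$ with $\KK\cap F_k$. Fix $\alpha\in(0,1)$, a rational $\varepsilon>0$, and the corresponding $\delta$ from Proposition \ref{prop:fast}. For small $r$, choose a dyadic $\rho\in(\alpha r/8,\alpha r/4]$. Let $\mathcal B$ be the family of dyadic cubes $Q$ of side $\rho$ that meet $\KK\cap F_k$ and satisfy $3Q\cap F=\emptyset$. Every other cube of side $\rho$ that meets $\KK\cap F_k$ is contained in $B(F,\alpha r)$. So
\begin{equation}\label{eq:incl}
B\big(\KK\cap F_k,(1-\alpha)r\big)\subset B(F,r)\cup\bigcup_{Q\in\mathcal B}B(Q,r).
\end{equation}
For small $r$, Proposition \ref{prop:fast} shows that at most $C\varepsilon\tau\rho^{-\beta}$ cubes of $\mathcal B$ are $\delta$-fast. Each remaining cube has $\mu(3Q)\ge\delta\rho^\beta$ by \eqref{eq:slow}, and $3Q\subset B(F,2^{1-k})\setminus F$. The cubes $3Q$ have bounded overlap. Therefore
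\[
|\mathcal B|\le C\rho^{-\beta}\Big(\varepsilon\tau+\delta^{-1}\mu\big(B(F,2^{1-k})\setminus F\big)\Big).
\]
Take volumes in \eqref{eq:incl} and use \eqref{eq:union}. This gives
\[
\underline\cont_\beta(F)\ge(1-\alpha)^{3-\beta}c_0\,\mu(F)
-C\alpha^{-\beta}\Big(\varepsilon\tau+\delta^{-1}\mu\big(B(F,2^{1-k})\setminus F\big)\Big).
\]
Let $k\to\infty$, then $\varepsilon\to0$, and then $\alpha\to0$. With \eqref{eq:upcont}, this proves the theorem.
\end{proof}

\subsection{Identifying the Hausdorff measure}

\begin{proof}[Proof of Theorem \ref{thm:haus}]
We first show that $D_\mu$ is constant. Fix $t\ge0$ and apply Proposition \ref{prop:lower} to the partition into $[0,t]$ and $(t,\infty]$. Let $S$ be the chosen set, and put $\mu'=\mu_\eta^S$ and $\mu''=\mu-\mu'$.

These two measures are mutually singular. By the Besicovitch differentiation theorem, $\mu'(B(x,r))/\mu(B(x,r))\to0$ for $\mu''$-almost every $x$. By Proposition \ref{prop:upper}, it follows that $\mu'(B(x,r))/h(r)\to0$ for $\mu''$-almost every $x$. The set of such $x\in\KK$ is $\HH^h$-null by Proposition \ref{prop:lower}, and hence $\mu$-null by Proposition \ref{prop:upper}. Thus $\mu''=0$ almost surely.

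So, for each $t$, either $\{D_\mu(x)\le t\}$ or its complement is null for the finite measure $\PP(d\eta)\mu(dx)$. Hence there is a deterministic $\Theta\in[0,\infty]$ such that, almost surely,
\[
D_\mu(x)=\Theta\qquad\text{for $\mu$-almost every }x.
\]
Proposition \ref{prop:upper} and \eqref{eq:balls} give $\Theta<\infty$. Since $\mu'\le\mu$, Proposition \ref{prop:lower} and \eqref{eq:balls} also give
\begin{equation}\label{eq:zero}
\HH^h\big(\KK\cap\{D_\mu=0\}\big)=0.
\end{equation}
This set is then $\mu$-null, so $\Theta>0$.

The set $\{D_\mu>0,\ D_\mu\ne\Theta\}$ is $\mu$-null. Applying Lemma \ref{lem:density}(b) to its intersections with $\{D_\mu>1/k\}$, we see that it is $\HH^h$-null. Together with \eqref{eq:zero}, this shows that both $\mu$ and the restriction of $\HH^h$ to $\KK$ are carried by $\{D_\mu=\Theta\}$. On Borel subsets of this set, the two parts of Lemma \ref{lem:density} give $\mu=\Theta\,\HH^h$. The theorem follows with $c_1=1/\Theta$.
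\end{proof}

\subsection{The tail of the length}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Put $p=3/(3-\beta)$. For $\ell=2^{-k}m\ge1$, let $Y_k^*$ be the maximum of $Y_v^\ell$ over the at most $C8^k$ cubes $\square_v$ that meet $[-m,m]^3$. Consider the vertices of $\gamma_m$ whose supremum distance to the nearer endpoint lies in $[\ell,2\ell)$. They lie in a bounded number of these cubes, and by \eqref{eq:inside} each has two $\ell$-arms. Hence
\[
m^{-\beta}|\gamma_m|\le1+C\sum_{k\ge0}2^{-k\beta}Y_k^*.
\]
By Proposition \ref{prop:Y}, for large $u$,
\[
\PP\big(Y_k^*>(k+1)u\text{ for some }k\big)\le\sum_{k\ge0}C8^ke^{-c(k+1)^pu^p}\le Ce^{-cu^p}.
\]
Outside this event, $m^{-\beta}|\gamma_m|\le Cu$. Letting $m\to\infty$ gives the upper bound.

For the lower bound, fix a small dyadic cube $Q$ that meets $\{|x|=1/2\}$ and has $\PP(\KK\cap Q\ne\emptyset)>0$. By Proposition \ref{prop:resample}(i), we can fix $\theta$ so that $\PP(J)\ge c$ for every $N$. By (ii) and \eqref{eq:duration}, with probability at least $c2^{-N^3}$ the event $J$ occurs and all the $\omega_i$ have duration at least $\delta_0\sigma^\beta$. By (iii), the duration of $\eta'$ is then at least $cN^{3-\beta}$. By (iv),
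\[
\PP\big(\tau\ge cN^{3-\beta}\big)\ge e^{-CN^3}.
\]
Taking the smallest power of two $N$ with $cN^{3-\beta}>u$ completes the proof.
\end{proof}

\end{document}
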